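\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{assum}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\osc}[1]{|#1|_{\mathrm o}}

\title{A Debiased Stochastic Nested Fixed Point Algorithm for BLP Estimation with One Draw per Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic nested fixed point (SNFP) estimator of Lu, Seo, Shin and Zhang has the limit distribution of exact GMM when each of $T$ markets receives $R\gg\sqrt T$ simulation draws. We remove this rate condition and determine the best precision attainable with any number of draws. For every fixed $R>0$, including $R=1$, a one-pass modification of SNFP uses at most $RT$ draws in total, runs in expected time $O(T)$, and is $\sqrt T$-asymptotically normal with no bias. Its variance is the GMM variance plus an explicit term of order $1/R$. Under optimal weighting, no estimator that learns the taste distribution from the draws does better. When that distribution is known to be Gaussian, the extra term can be removed as well, with only $o(T)$ draws. We need neither a lower bound on market shares nor a global drift condition.
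\end{abstract}

\section{Introduction}\label{sec:intro}

In the demand model of \citet{blp}, henceforth BLP, market shares are integrals of logit probabilities over consumer tastes. Estimation inverts these integrals market by market, usually after replacing them by averages over simulation draws. With millions of markets, the number of draws largely determines the cost of estimation.

\citet{lssz}, henceforth LSSZ, reduce the outer optimization to one pass over the $T$ markets. Their main result is that the resulting SNFP estimator has the classical GMM variance $\Sigma_\theta$ if every market receives $R$ fresh draws and $\sqrt T/R\to0$. The condition arises because the inversion is nonlinear, which leaves a bias of order $1/R$ in every market. The pass therefore costs more than $T^{3/2}$ evaluations of the logit formula. Sharing one block of $N$ draws among all markets is no cheaper. It gives the variance $\Sigma_\theta+(T/N)\Lambda_\nu$, for a matrix $\Lambda_\nu$ defined below, so $N$ must be of order $T$ and the cost is of order $T^2$.

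We show that the cost per market need not grow at all. Two changes to the market moment achieve this. The first replaces the inner loop by a randomized iteration that is exactly unbiased for the mean utilities. The second runs this iteration on a coarse grid of markets and tastes, reads mean utilities from the resulting table, and removes the rounding bias by auditing a vanishing fraction of the markets. Table~\ref{tab:summary} summarizes the outcome.

\begin{table}[ht]
\centering\small
\caption{Total simulation cost and asymptotic variance of $\sqrt T(\hat\theta-\theta^\ast)$.}\label{tab:summary}
\begin{tabular}{lccc}
\toprule
 & Draws & Logit evaluations & Variance\\
\midrule
Fresh draws (LSSZ, Corollary 1) & $\gg T^{3/2}$ & $\gg T^{3/2}$ & $\Sigma_\theta$\\
Shared block (LSSZ, Theorem 4) & $RT$ & $\gtrsim RT^2$ & $\Sigma_\theta+\Lambda_\nu/R$\\
Theorem~\ref{thm:fixed} & $O(RT)$ & $O(RT)$ & $\Sigma_\theta+O(1/R)$\\
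Theorem~\ref{thm:main}(i), any fixed $R>0$ & $RT$ & $o(T)$ & $\Sigma_\theta+\Lambda_\nu/R$\\
Theorem~\ref{thm:main}(ii), known taste law & $o(T)$ & $o(T)$ & $\Sigma_\theta$\\
\bottomrule
\end{tabular}
\end{table}

There are three contributions. First, with the unbiased inner loop alone, a bounded expected number of draws per market gives valid $\sqrt T$ inference. The conclusion of LSSZ holds as soon as that number diverges, however slowly. These results allow arbitrarily small shares and an unbounded number of products. Second, for any budget of $N\to\infty$ draws, the tabulated algorithm matches to first order the estimator that uses all $N$ draws in every market. It does so in expected time $O(T+N)$ rather than $TN$. Third, this precision is the best possible in the local asymptotic minimax sense. It can be improved only by using knowledge of the taste distribution beyond the draws, and with such knowledge we attain the exact GMM variance in linear time.

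\subsection*{Related Literature}

One body of related work studies simulation error. \citet{mcfadden} shows that a fixed number of draws suffices when moments are linear in the simulator. \citet{sauss} obtain this property for likelihood scores that can be simulated without bias. The BLP moment is nonlinear in the simulator. \citet{freyberger} derives and corrects its leading bias, and \citet{ks} give such corrections for general approximate estimators. These corrections leave higher-order bias, so the number of draws per market must still grow with $T$. A fixed quadrature rule also leaves a bias in general. \citet{hll} derive the shared-block variance for the full-sample estimator. We show that this variance is an efficiency bound under optimal weighting, by a two-sample version of the argument for the bound of \citet{chamberlain}, and that it is attainable in linear time.

Our tools come from stochastic approximation and Monte Carlo. The outer recursion follows \citet{pj}, \citet{sgmm} and LSSZ. Debiasing by a randomly chosen level is developed by \citet{rg}, building on \citet{giles}. The split-sample differences and level probabilities are those of \citet{bgp}, and coupling chains of different lengths follows \citet{gr}. \citet{frikha} and \citet{dm} study multilevel stochastic approximation in general. Theorem~\ref{thm:fixed} applies these ideas to BLP. What it adds is an inner loop that stores no draws and whose error bounds are uniform over markets. At a fixed cost per market, however, this debiasing inflates the variance, so it does not by itself give Theorem~\ref{thm:main}.

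The fixed point map that we iterate is that of \citet{fukasawa}. It is a Sinkhorn iteration, as the link between demand inversion and optimal transport suggests \citep{bonnet}, and our contraction bound is in the spirit of \citet{fl}. \citet{mp} study Sinkhorn iterations with fresh samples. The table with audits is a control variate, similar to the cluster-based estimator of \citet{quiroz}.

\medskip
Section~\ref{sec:model} recalls the model, Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:theory} states the results. Section~\ref{sec:conc} closes with open questions. All proofs are in the appendices.

\section{Discrete Choice Model and the SNFP Estimator}\label{sec:model}

\subsection{Setup}

A market $O=(Z,X,S)$ has $J$ inside goods and an outside good $0$. The rows of $X$ and $Z$ are the characteristics $x_j^\top\in\mathbb R^{d_x}$ and the instruments $z_j^\top\in\mathbb R^{d_z}$, and $S=(S_0,\dots,S_J)$ holds the shares. A consumer has coefficients $\theta_1+\Sigma\nu$, where $\nu\in\mathbb R^{d_v}$ has law $P^\ast$ and $\Sigma$ is a linear function of $\theta_2$. Put $\theta=(\theta_1^\top,\theta_2^\top)^\top$, $w_j=\Sigma^\top x_j$, $w_0=0$ and $\delta_0=0$. Given mean utilities $\delta$, the consumer chooses $j$ with probability
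\[
\sigma_j(\delta,\nu)=\frac{\exp(\delta_j+w_j^\top\nu)}{\sum_{k=0}^J\exp(\delta_k+w_k^\top\nu)}.
\]
We write $Pf=\int f\,dP$. For a taste law $P$, let $\delta(O,\theta_2;P)\in\mathbb R^J$ be the unique solution of $P\sigma_j(\delta,\cdot)=S_j$, $j\le J$ \citep{berry}. The moment function and its mean are
\[
g(O;\theta,P)=Z^\top\{\delta(O,\theta_2;P)-X\theta_1\},\qquad \bar g(\theta)=E\,g(O;\theta,P^\ast).
\]
With $\theta^\ast$ the true value, put $g_t^\circ=g(O_t;\theta^\ast,P^\ast)$, $\Omega=\mathrm{Var}(g_t^\circ)$ and $G=\nabla\bar g(\theta^\ast)$. For a weighting matrix $W$, put $A=(G^\top WG)^{-1}G^\top W$ and $\Sigma_\theta=A\Omega A^\top$.

The first-order effect of one draw on the mean utilities of a market is
\begin{equation}\label{eq:phi}
\varphi_O(\nu;\theta)=-\bigl[\partial P^\ast\sigma(\delta,\cdot)/\partial\delta^\top\bigr]^{-1}\{\sigma(\delta,\nu)-S\},\qquad \delta=\delta(O,\theta_2;P^\ast),
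\end{equation}
where the vectors run over inside goods. Averaging over markets, define
\[
\psi(\nu)=E_O[Z^\top\varphi_O(\nu;\theta^\ast)],\qquad \Omega_\nu=P^\ast[\psi\psi^\top],\qquad \Lambda_\nu=A\Omega_\nu A^\top .
\]

\subsection{The SNFP Estimator}

LSSZ compute a starting value $\hat\theta_0$ and an estimate $\hat A$ of $A$ from a pilot of $T_0$ markets. They then iterate
\[
\theta_t=\Pi_\Theta\{\theta_{t-1}-\gamma_t\hat A\,g(O_t;\theta_{t-1},P_t^R)\},
\]
where $\Pi_\Theta$ is the projection onto the parameter space and $P_t^R$ is the empirical measure of $R$ fresh draws. Their Corollary~1 gives the limit $N(0,\Sigma_\theta)$ for the centered and scaled average of the iterates when $\sqrt T/R\to0$.

\section{The Debiased SNFP Algorithm}\label{sec:alg}

We keep the outer recursion and change the moment. Split the markets after the pilot into batches $\mathcal B_s$ of size $B$, numbered $s=s_0+1,\dots,s_1$, where $s_1=s_0+\lfloor(T-T_0)/B\rfloor$. Starting from $\theta_{s_0}=\hat\theta_0$, set
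\begin{equation}\label{eq:rec}
\theta_s=\Pi_\Theta\{\theta_{s-1}-\gamma_s\hat A\,\hat g_s(\theta_{s-1})\}.
\end{equation}
The choice $B=1$, $s_0=T_0$ is the schedule of LSSZ. With $\bar s=s_1-2s_0$, the outputs are
\[
\bar\theta_T=\frac1{\bar s}\sum_{s=2s_0+1}^{s_1}\theta_{s-1},\qquad
\hat\Omega=\frac1{\bar s^2}\sum_{s=2s_0+1}^{s_1}\hat g_s(\theta_{s-1})\hat g_s(\theta_{s-1})^\top .
\]
Standard errors come from $\hat A\hat\Omega\hat A^\top$. Dropping the first $s_0$ iterates lets us use a pilot with no known rate of convergence. It remains to construct $\hat g_s$.

\subsection{An Unbiased Inner Loop}

Write $\delta_j=y_j+\rho_j$, where $y_j=\log(S_j/S_0)$ is the plain logit inversion and $\rho_0=0$. Define
\begin{equation}\label{eq:F}
\begin{aligned}
r_j(\rho,\nu)&=\frac{\exp(\rho_j+w_j^\top\nu)}{\sum_{k=0}^JS_k\exp(\rho_k+w_k^\top\nu)},\\
F_j(\rho;P)&=\rho_j-\log Pr_j(\rho,\cdot)+\log Pr_0(\rho,\cdot).
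\end{aligned}
\end{equation}
Since $\sigma_j=S_jr_j$, the share equations say that $Pr_j=1$ for all $j$. Their solution $\rho^\ast$ is the fixed point of $F(\cdot;P)$. These formulas remain meaningful when some shares are zero.

Fix an integer $m\ge1$. For $\ell\ge m$, the \emph{level-$\ell$ chain} starts from $\rho^{-\ell^2}=0$ and computes
\[
\rho^i=F(\rho^{i-1};P_i),\quad i=1-\ell^2,\dots,m^3,\qquad Y_\ell=\frac1{m^3}\sum_{i=1}^{m^3}\rho^i,
\]
where $P_i$ is the empirical measure of $2^\ell$ new draws. For $\ell>m$, run two level-$(\ell-1)$ chains alongside it. At each of their steps $i$, one uses the first half and the other the second half of the draws in $P_i$. Call their outputs $Y^{(1)}_{\ell-1}$ and $Y^{(2)}_{\ell-1}$, and put
\[
\Delta_\ell=Y_\ell-\tfrac12\bigl(Y^{(1)}_{\ell-1}+Y^{(2)}_{\ell-1}\bigr).
\]
Draw a level $L$ with $\mathbb P(L=\ell)=p_\ell:=2^{m-3\ell/2}$ for $\ell>m$. These probabilities sum to less than one, and we set $L=0$ otherwise. The \emph{debiased inversion of order $m$} is
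\begin{equation}\label{eq:rhohat}
\hat\rho^{\,m}=Y_m+\sum_{\ell>m}\mathbf 1\{L=\ell\}\,\Delta_\ell/p_\ell,
\end{equation}
where the two terms use separate draws. We call the
\[
n_m:=2^mm^3
\]
draws used by $Y_m$ at steps $i\ge1$ the \emph{main draws}. Lemma~\ref{lem:unbiased} shows that $E\hat\rho^{\,m}=\rho^\ast$ and that the expected number of other draws is $O(n_m/m)$.

The \emph{direct moment} runs \eqref{eq:rhohat} in each market of the batch:
\begin{equation}\label{eq:direct}
\hat g_s(\theta)=\frac1B\sum_{t\in\mathcal B_s}Z_t^\top\bigl(y_t-X_t\theta_1+\hat\rho^{\,m}_t\bigr).
\end{equation}
The markets in a batch share their draws and their level $L$. Different batches use independent ones.

\subsection{Tabulation and Audits}

Suppose that $J\le\bar J$, and let $\eta=1/n_m$. The \emph{cell} $c(O)$ of a market is obtained by rounding $S_1,\dots,S_J$ and the entries of $X$ toward zero to multiples of $\eta$, with the remaining share assigned to good $0$. Let $q(\nu)$ round each coordinate of $\nu$ in the same way and clip it to $[-1/\eta,1/\eta]$. There are $O(n_m^D)$ pairs of a cell and a rounded draw, where $D=\bar J(1+d_x)+2d_v$. Put
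\[
n=n_{m^2},\qquad u=\lceil\min(B,n)/(m\,n_m)\rceil .
\]
Given $\theta$, a batch is processed as follows.
\begin{enumerate}
\item \emph{Table.} Run the debiased inversion of order $m^2$ in every cell $c$, using one common level and one common stream of rounded draws $q(\nu)$. Call the result $\hat\rho[c]$. Each step of a chain needs only the histogram of its rounded draws.
\item \emph{Audits.} For each $t$ in the set $\mathcal A_s$ of the first $u$ markets of the batch, take new draws and a new level. Compute $\hat\rho^{\,m}_t$ from the market and these draws. Compute $\tilde\rho^{\,m}_t$ in the same way from the cell $c(O_t)$, the same level, and the same draws after rounding.
\item \emph{Lookup.} Return the \emph{tabulated moment}
\begin{equation}\label{eq:tab}
\hat g_s(\theta)=\frac1B\sum_{t\in\mathcal B_s}Z_t^\top\bigl(y_t-X_t\theta_1+\hat\rho[c(O_t)]\bigr)+\frac1u\sum_{t\in\mathcal A_s}Z_t^\top\bigl(\hat\rho^{\,m}_t-\tilde\rho^{\,m}_t\bigr).
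\end{equation}
\end{enumerate}
If the law of $q(\nu)$ is known, it can replace every histogram in Step~1, which then uses no draws. We call this the \emph{known-law version}. For Gaussian tastes the required probabilities are products of differences of the normal distribution function.

\subsection*{Implementation Details}

A \emph{logit evaluation} is the computation of $(r_j(\rho,\nu))_{j\le J}$ at one $\nu$. Arithmetic operations, exponentials, logarithms, rounding, table access and the generation of a draw have unit cost. Operation counts exclude the pilot, whose size may diverge arbitrarily slowly.

No draw is ever stored. With $B=1$, the direct moment needs memory $O(J)$ for every $m$. The tabulated moment reads markets one at a time and needs memory $O(n_m^D)$, which may grow arbitrarily slowly with $T$. Because $D$ is large in applications, tabulation mainly serves to establish what is attainable in linear time. The direct moment has no such dependence on dimension. We have not optimized the tuning constants, and we report no numerical experiments.

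\section{Asymptotic Theory}\label{sec:theory}

Section~\ref{sec:upper} gives the limit distribution of the algorithm. Section~\ref{sec:lower} shows that it cannot be improved.

\subsection{Large-Sample Properties of the Debiased Estimator}\label{sec:upper}

Throughout, $N$ denotes the total budget of draws, with $N=\infty$ when none is specified.

\begin{assum}[Sampling]\label{as:sample}
The markets $O_t$ are i.i.d., and the draws $\nu_1,\nu_2,\dots$ are i.i.d.\ with law $P^\ast$. Markets, draws and levels are mutually independent. For every $b>0$, $P^\ast e^{b\|\nu\|}<\infty$.
\end{assum}

\begin{assum}[Parameter space and rank]\label{as:rank}
The set $\Theta$ is convex and compact, with $\theta^\ast$ in its interior. Moreover, $\bar g(\theta^\ast)=0$ and $G$ has full column rank.
\end{assum}

\begin{assum}[Markets]\label{as:market}
Almost surely, all shares are positive and $\max_j\|x_j\|\le C_0$. With $\bar z=\sum_j\|z_j\|$, we have $E\bar z^2<\infty$ and $E\|g_t^\circ\|^2<\infty$.
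\end{assum}

\begin{assum}[Step sizes]\label{as:step}
$\gamma_s=\gamma_0s^{-a}$ for some $\gamma_0>0$ and $a\in(1/2,1)$. Also, $s_0\to\infty$ and $s_0/s_1\to0$.
\end{assum}

\begin{assum}[Pilot]\label{as:pilot}
The pilot uses the first $T_0=o(T)$ markets and the first $N_0=o(\min(T,N))$ draws. It returns $\hat\theta_0\in\Theta$, $\hat G$ and $\hat W$ that converge in probability to $\theta^\ast$, $G$ and a positive definite $W$. We set $\hat A=(\hat G^\top\hat W\hat G)^{\dagger}\hat G^\top\hat W$.
\end{assum}

The conditions on the model are weaker than those of LSSZ. Their Assumption~5 bounds the instruments and the number of products and keeps all shares away from zero, which implies Assumption~\ref{as:market}. We do not use their global drift condition (Assumption~6), because the iterates stay near a consistent pilot. As in their paper, consistency of the pilot is assumed, and this is where global identification enters.

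The first result holds the simulation effort per market fixed.

\begin{theorem}[Bounded simulation effort]\label{thm:fixed}
Let Assumptions~\ref{as:sample}--\ref{as:pilot} hold, and use the direct moment with fixed $m\ge1$ and $B\ge1$. The expected numbers of draws and of logit evaluations per market are $O(n_m/B)$ and $O(n_m)$. As $T\to\infty$,
\[
\sqrt T(\bar\theta_T-\theta^\ast)\dto N(0,A\Omega_{m,B}A^\top),\qquad T\hat\Omega\pto\Omega_{m,B}:=B\,\mathrm{Var}\,\hat g_s(\theta^\ast).
\]
Moreover, $\|\Omega_{m,B}-\Omega\|\le CB/n_m$, where $C$ does not depend on $m$ or $B$.
\end{theorem}

For the sharp results, let $N\to\infty$ with $N/T\to R\in[0,\infty]$, so that $R$ is the limiting number of draws per market. Put
\[
K=\Bigl(\frac1T+\frac1N\Bigr)^{-1},\qquad \alpha=\lim\frac KT\in[0,1],\qquad \Omega_\alpha=\alpha\Omega+(1-\alpha)\Omega_\nu .
\]
The target is the expansion
\begin{equation}\label{eq:target}
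\bar\theta_T-\theta^\ast=-A\Bigl\{\frac1T\sum_{t=1}^Tg_t^\circ+\frac1N\sum_{i=1}^N\psi(\nu_i)\Bigr\}+o_p(K^{-1/2}),\qquad K\hat\Omega\pto\Omega_\alpha .
\end{equation}
In \eqref{eq:target} every draw acts as though it had been used in every market.

\begin{theorem}[Slowly growing effort]\label{thm:slow}
Use the direct moment with $m\to\infty$ and $\min(B,n_m)=O(T/B)$. Put $N=\lfloor n_mT/B\rfloor$, and suppose that $N/T\to R\in[0,\infty]$. Under Assumptions~\ref{as:sample}--\ref{as:pilot}, the algorithm uses $N(1+o_p(1))$ draws and \eqref{eq:target} holds.
\end{theorem}

With $B=1$, Theorem~\ref{thm:slow} gives the limit $N(0,\Sigma_\theta)$ of LSSZ whenever the number of draws per market diverges. The running time is still slightly more than linear. Our main theorem removes this last factor.

\begin{theorem}[Any budget, in linear time]\label{thm:main}
Let Assumptions~\ref{as:sample}--\ref{as:pilot} hold with $J\le\bar J$. Use the tabulated moment, and let $m\to\infty$ slowly enough that $n=n_{m^2}$ satisfies $n^2\le\min(T,N)$.
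\begin{enumerate}
\item[(i)] Let $N\to\infty$ be any budget with $N/T\to R\in[0,\infty]$. Set
\[
N'=\min(N-N_0,\,mT),\qquad B=\lceil(1+m^{-1/2})\,nT/N'\rceil,
\]
and return the pilot if the budget is exhausted. The algorithm uses at most $N$ draws. In expectation it performs $O(T+N)$ operations and $o(\min(T,N))$ logit evaluations. The expansion \eqref{eq:target} holds.
\item[(ii)] The known-law version with $B=n$ uses, in expectation, $O(T)$ operations, $o(T)$ draws and $o(T)$ logit evaluations. It satisfies $T\hat\Omega\pto\Omega$ and
\[
\sqrt T(\bar\theta_T-\theta^\ast)=-A\,T^{-1/2}\sum_{t=1}^Tg_t^\circ+o_p(1)\dto N(0,\Sigma_\theta).
\]
\end{enumerate}
\end{theorem}

The two averages in \eqref{eq:target} are independent, so the central limit theorem yields the following.

\begin{corollary}[Asymptotic normality]\label{cor:clt}
In Theorems~\ref{thm:slow} and~\ref{thm:main}(i), $\sqrt K(\bar\theta_T-\theta^\ast)\dto N(0,A\Omega_\alpha A^\top)$. In particular,
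\[
\sqrt T(\bar\theta_T-\theta^\ast)\dto N(0,\Sigma_\theta+\Lambda_\nu/R)\quad\text{for every }R\in(0,\infty],
\]
and $\sqrt N(\bar\theta_T-\theta^\ast)\dto N(0,\Lambda_\nu)$ when $R=0$.
\end{corollary}

\subsection{The Efficiency Bound for a Given Number of Draws}\label{sec:lower}

Suppose that $\Omega_\alpha$ is nonsingular. The variance in Corollary~\ref{cor:clt} is smallest at $W=\Omega_\alpha^{-1}$, where it equals
\[
V_\alpha=(G^\top\Omega_\alpha^{-1}G)^{-1}.
\]
This choice is feasible. A preliminary run inside the pilot, with slowly diverging numbers of markets and draws in the limiting ratio $R$, estimates $\Omega_\alpha$ consistently by \eqref{eq:target}.

NFP with Monte Carlo draws, SNFP with i.i.d.\ draws, and bias corrections computed from those draws all see $P^\ast$ only through the draws. The next theorem covers every such procedure, whatever its computational cost.

\begin{theorem}[Lower bound]\label{thm:lower}
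Let Assumptions~\ref{as:sample}--\ref{as:market} hold, let $N\to\infty$ with $N/T\to R\in[0,\infty]$, and let $\Omega_\alpha$ be nonsingular. For $\theta$ near $\theta^\ast$ there are laws $Q_\theta$ of a market and $P_\theta$ of a draw with the following properties. They equal the true laws at $\theta^\ast$, have densities at most $4$ with respect to the true laws, and satisfy $E_{Q_\theta}g(O;\theta,P_\theta)=0$. For every possibly randomized estimator $\hat\theta$ based on $T$ markets and $N$ draws, and every bounded, continuous, symmetric and quasiconvex loss $\mathcal L\ge0$,
\[
\sup_{I\ \mathrm{finite}}\ \liminf_{T\to\infty}\ \max_{v\in I}\ E_{\theta^\ast+v/\sqrt K}\,\mathcal L\bigl(\sqrt K(\hat\theta-\theta^\ast)-v\bigr)\ \ge\ \int\mathcal L\,dN(0,V_\alpha).
\]
Under the conditions of Theorem~\ref{thm:main}(i) with $W=\Omega_\alpha^{-1}$, the estimator $\bar\theta_T$ attains equality.
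\end{theorem}

When $R=\infty$, the construction has $P_\theta=P^\ast$ and the bound is the usual GMM bound. Hence Theorem~\ref{thm:main}(ii) with $W=\Omega^{-1}$ is efficient among estimators that know $P^\ast$. For finite $R$, the loss from relying on draws is strictly positive in the standard model whenever tastes are heterogeneous.

\begin{corollary}[The price of finitely many draws]\label{cor:price}
Let Assumptions~\ref{as:sample}--\ref{as:market} hold with $P^\ast=N(0,I)$, $\Omega$ nonsingular and $R\in(0,\infty)$. Let $\Sigma_\ast$ be the true value of $\Sigma$. On the $\sqrt T$ scale, the bound of Theorem~\ref{thm:lower} is
\[
\bigl\{G^\top(\Omega+\Omega_\nu/R)^{-1}G\bigr\}^{-1}\succeq(G^\top\Omega^{-1}G)^{-1}+\frac1R\begin{pmatrix}\Sigma_\ast\Sigma_\ast^\top&0\\0&0\end{pmatrix}.
\]
\end{corollary}

\section{Conclusion}\label{sec:conc}

The requirement of more than $\sqrt T$ draws per market comes from plugging simulated shares into the inversion. After debiasing, one draw per market on average supports $\sqrt T$ inference, and the best variance for any budget is attainable in one pass and linear time. With a known taste distribution, exact GMM precision costs the same order of work as reading the data. Our linear-time construction uses a table whose size is exponential in the dimension of a market. Whether exact efficiency in linear time is possible without such a table remains open, as does the finite-sample tuning of the algorithm.

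\appendix

\section{Notation and Preliminary Lemmas}\label{app:lemmas}

For $v\in\mathbb R^{J+1}$ put $\osc v=\max_jv_j-\min_jv_j$. This is a norm on the quotient $\mathcal V$ of $\mathbb R^{J+1}$ by the constant vectors, which we identify with $\{v:v_0=0\}$. Identities between such vectors are read in $\mathcal V$. We have $\osc v\le2\max_j|v_j|$ and $\|Z^\top v\|\le\bar z\osc v$. For a random element, $\|\cdot\|_p$ is the $L^p$ norm of its norm.

Let $\lambda\ge1$ bound $\|\Sigma^\top x\|$ over $\theta\in\Theta$ and $\|x\|\le C_0$, and put $H(\nu)=e^{2\lambda\|\nu\|}$. A \emph{type} is a pair $(S,w)$, where $S$ is any probability vector and $\max_j\|w_j\|\le\lambda$. A law $P$ is \emph{admissible} if $PH^p\le4P^\ast H^p$ for all $p\ge1$. Markets and cells define types. The law $P^\ast$ is admissible, and so is the law $\tilde P$ of $q(\nu)$, because $\|q(\nu)\|\le\|\nu\|$. The constants $C$ and $c$ do not depend on the type, on the admissible law, on $\theta$, or on any sample size or tuning integer.

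Write $r_j(\rho,\nu)=r_j(\rho,0)f_j(\rho,\nu)$, where
\[
f_j(\rho,\nu)=e^{w_j^\top\nu}U_\rho(\nu),\qquad U_\rho(\nu)=\frac{\sum_kS_ke^{\rho_k}}{\sum_kS_ke^{\rho_k+w_k^\top\nu}} .
\]
The quantity $\rho_j-\log r_j(\rho,0)$ does not depend on $j$. Therefore, for every $\rho$,
\begin{equation}\label{eq:env}
H^{-1/2}\le U_\rho\le H^{1/2},\qquad H^{-1}\le f_j\le H,\qquad F(\rho;P)=\bigl(-\log Pf_j(\rho,\cdot)\bigr)_j\ \text{ in }\mathcal V .
\end{equation}

The first lemma gives regularity of the inversion without any bound on $J$ or on the shares.

\begin{lemma}[Regularity of the inversion]\label{lem:reg}
Let Assumptions~\ref{as:sample}--\ref{as:market} hold.
\begin{enumerate}
\item[(i)] If $PH<\infty$, then for all $\rho$ we have $\osc{F(\rho;P)}\le2\log PH$, and the Jacobian of $F(\cdot;P)$ has operator norm at most $1-(PH)^{-3}$ on $\mathcal V$. The unique fixed point $\rho^\ast$ solves $Pr_j(\rho^\ast,\cdot)=1$ for all $j$.
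\item[(ii)] For admissible $P$, the first two derivatives of $F$ in $(\rho,w)$ and of $\rho^\ast$ in $w$ are bounded by $C$. Here $w$ carries the norm $\max_j\|w_j\|$.
\item[(iii)] For admissible $P$, let $M$ be the Jacobian at $\rho^\ast$ and put $\varphi(\nu)=-(I-M)^{-1}r(\rho^\ast,\nu)\in\mathcal V$. Then $P\varphi=0$ and $\osc\varphi\le CH$. For a market and $P=P^\ast$, this is the function \eqref{eq:phi}.
\item[(iv)] $\|g(O;\theta,P^\ast)-g(O;\theta^\ast,P^\ast)\|\le C\bar z\|\theta-\theta^\ast\|$ and $\|\bar g(\theta)-G(\theta-\theta^\ast)\|\le C\|\theta-\theta^\ast\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:env} and Jensen's inequality, $(PH)^{-1}\le Pf_j\le PH$. This gives the first bound. The Jacobian of $\rho\mapsto(\rho_j-\log Pr_j)_j$ is the stochastic matrix with entries $P[f_j\sigma_k]/Pf_j$, where $\sigma_k=S_kr_k$. Put $\pi_k=S_kr_k(\rho,0)$, a probability vector. Since $\sigma_k=\pi_kf_k$,
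\[
P[f_j\sigma_k]/Pf_j\ge\pi_k\,P[H^{-2}]/PH\ge\pi_k(PH)^{-3}.
\]
Subtracting $(PH)^{-3}\pi$ from every row does not change the action on $\mathcal V$. It leaves a nonnegative matrix with row sums $1-(PH)^{-3}$, which proves the norm bound. Banach's theorem gives a unique fixed point. At that point $Pr_j$ does not depend on $j$, and $\sum_jS_jPr_j=1$ shows that it equals one.

(ii) Move $(\rho,w)$ along a line whose direction has norm at most one. The first two derivatives of the logarithm of a sum of exponentials are a mean and a variance of the derivatives of the exponents. Hence $|(\log f_j)'|\le C(1+\|\nu\|)$ and $|(\log f_j)''|\le C(1+\|\nu\|)^2$. Let $E_j$ denote expectation under the $P$-density $f_j/Pf_j\le H\cdot PH$. Then
\[
(\log Pf_j)'=E_j(\log f_j)',\qquad(\log Pf_j)''=E_j(\log f_j)''+\mathrm{Var}_j\,(\log f_j)' ,
\]
and both are bounded by $C$. Mixed derivatives are bounded by polarization. By (i), $\|(I-M)^{-1}\|\le C$. The implicit function theorem, with two differentiations of $\rho^\ast=F(\rho^\ast;P)$, gives the bounds for $\rho^\ast$.

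(iii) We have $r_j(\rho^\ast,\cdot)=f_j/Pf_j\le CH$, and $Pr$ is a constant vector. This gives the first two claims. For a market, $M_{jk}=P[r_j\sigma_k]$ and $\partial P\sigma_j/\partial\delta_k=S_j(I-M)_{jk}$. With $\varphi_0=0$, definition \eqref{eq:phi} therefore reads $S_j\{(I-M)\varphi\}_j=-S_j(r_j-1)$ for $j\ge1$. Both sides sum to zero over $j=0,\dots,J$, because $\sum_jS_jM_{jk}=S_k$. So the equation also holds for $j=0$, and we may divide by $S_j$.

(iv) The vector $w$ is linear in $\theta$. By (ii), the first two derivatives of $g=Z^\top(y+\rho^\ast-X\theta_1)$ in $\theta$ are bounded by $C\bar z$. Take expectations and use Taylor's theorem.
\end{proof}

From now on, $\tau\in[1/2,1)$ is a common contraction modulus for all admissible laws. The second lemma controls the effect of rounding.

\begin{lemma}[Stability]\label{lem:stab}
Let $(S,w)$ and $(\tilde S,\tilde w)$ be types with the same $J$, let $\nu\sim P^\ast$, and let $\tilde\nu$ be a function of $\nu$ with $\|\tilde\nu\|\le\|\nu\|$. Suppose that $\sum_j|S_j-\tilde S_j|$, $\max_j\|w_j-\tilde w_j\|$ and $\|\nu-\tilde\nu\|_4$ are at most $\epsilon$. Let tildes mark objects computed from $(\tilde S,\tilde w)$ and the law of $\tilde\nu$. Then
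\[
\osc{\rho^\ast-\tilde\rho^\ast}\le C\epsilon,\qquad\|\varphi(\nu)-\tilde\varphi(\tilde\nu)\|_2\le C\epsilon .
\]
\end{lemma}

\begin{proof}
Take $\osc\rho,\osc{\tilde\rho}\le2\log P^\ast H$. On the segment from $(\rho,S,w,\nu)$ to $(\tilde\rho,\tilde S,\tilde w,\tilde\nu)$, every $r_k$ lies between $c/H(\nu)$ and $CH(\nu)$. The derivative of $\log r_j$ along this segment is at most
$\osc{\rho-\tilde\rho}+C\epsilon H+2\epsilon\|\nu\|+2\lambda\|\nu-\tilde\nu\|$
in absolute value. Using $\sigma_k=S_kr_k$, we obtain
\begin{equation}\label{eq:lip}
\max_j|r_j-\tilde r_j|+\sum_k|\sigma_k-\tilde\sigma_k|\le CH^2\bigl(\osc{\rho-\tilde\rho}+\epsilon+\|\nu-\tilde\nu\|\bigr).
\end{equation}
First take $\rho=\tilde\rho=\rho^\ast$. Then $E\tilde r_j(\rho^\ast,\tilde\nu)$ is at least $c$ and is within $C\epsilon$ of one. Hence $\osc{\tilde F(\rho^\ast)-\rho^\ast}\le C\epsilon$, and contraction gives the first claim.

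Next take $\rho=\rho^\ast$ and $\tilde\rho=\tilde\rho^\ast$. Then \eqref{eq:lip} and H\"older's inequality give $\|r-\tilde r\|_2\le C\epsilon$ and $\max_j\sum_k|M_{jk}-\tilde M_{jk}|\le C\epsilon$. The second claim follows from $(I-M)^{-1}-(I-\tilde M)^{-1}=(I-M)^{-1}(M-\tilde M)(I-\tilde M)^{-1}$.
\end{proof}

The third lemma linearizes one simulated step.

\begin{lemma}[One step]\label{lem:step}
Let $P_n$ be the empirical measure of $n$ i.i.d.\ draws from an admissible $P$, and put $\varepsilon_j(\rho)=(P_n-P)f_j(\rho,\cdot)/Pf_j(\rho,\cdot)$. For every fixed $\rho$, with $v=\rho-\rho^\ast$,
\begin{align*}
\|\varepsilon(\rho)\|_4+\|F(\rho;P_n)-F(\rho;P)\|_4&\le Cn^{-1/2},\\
\|F(\rho;P_n)-\rho^\ast-Mv+\varepsilon(\rho^\ast)\|_2&\le C(\osc v^2+n^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
We first show that, for any scalar function $U$ and $p\ge2$,
\begin{equation}\label{eq:sup}
\Bigl\|\sup_{\|b\|\le\lambda}\bigl|(P_n-P)[e^{b^\top\nu}U]\bigr|\Bigr\|_p\le C_pn^{-1/2}\|HU\|_p .
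\end{equation}
Expand $e^{b^\top\nu}=\sum_i\langle b^{\otimes i},\nu^{\otimes i}\rangle/i!$. The Marcinkiewicz--Zygmund inequality in Hilbert space gives
\[
\bigl\|(P_n-P)[\nu^{\otimes i}U]\bigr\|_p\le C_pn^{-1/2}\bigl\|\,\|\nu\|^iU\bigr\|_p,
\]
with $C_p$ independent of the dimension. Since $\lambda^i\|\nu\|^i/i!\le2^{-i}H$, summation over $i$ proves \eqref{eq:sup}. Taking $U=U_\rho$ gives $\|\max_j|\varepsilon_j(\rho)|\|_8\le Cn^{-1/2}$.

By \eqref{eq:env}, $F(\rho;P_n)-F(\rho;P)=-\log(1+\varepsilon(\rho))$ coordinatewise, and $1+\varepsilon_j\ge(P_nH\cdot PH)^{-1}$. For $x>-1$,
\[
|\log(1+x)|\le\frac{|x|}{\min(1,1+x)},\qquad|\log(1+x)-x|\le\frac{x^2}{\min(1,1+x)} .
\]
Since $\|P_nH\|_8\le C$, H\"older's inequality gives the first claim and also
\[
\|F(\rho;P_n)-F(\rho;P)+\varepsilon(\rho)\|_2\le C/n .
\]
Next, $|\log U_\rho-\log U_{\rho^\ast}|\le\osc v$. Thus $|U_\rho-U_{\rho^\ast}|\le H^{1/2}\osc v$ and $|Pf_j(\rho,\cdot)-Pf_j(\rho^\ast,\cdot)|\le C\osc v$. Applying \eqref{eq:sup} to $U_\rho-U_{\rho^\ast}$ and to $U_{\rho^\ast}$ yields $\|\varepsilon(\rho)-\varepsilon(\rho^\ast)\|_2\le Cn^{-1/2}\osc v$. Finally, Lemma~\ref{lem:reg}(ii) gives $\osc{F(\rho;P)-\rho^\ast-Mv}\le C\osc v^2$. Adding the three bounds proves the second claim.
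\end{proof}

The fourth lemma contains all that we use about the inner loop.

\begin{lemma}[Debiased inversion]\label{lem:unbiased}
For any type, any admissible law of the draws and any $m\ge1$:
\begin{enumerate}
\item[(i)] $E\hat\rho^{\,m}=\rho^\ast$.
\item[(ii)] Let $\bar\varphi$ be the average of $\varphi$ over the $n_m$ main draws. Then $\|\bar\varphi\|_2^2\le C/n_m$ and
\[
\|\hat\rho^{\,m}-\rho^\ast-\bar\varphi\|_2^2\le C/(m^3n_m).
\]
\item[(iii)] In expectation there are at most $Cn_m/m$ other draws, $Cn_m$ logit evaluations and $Cm^3$ steps.
\item[(iv)] $\hat\rho^{\,m}$ is continuous in $w$ in $L^2$.
\end{enumerate}
If every $P_i$ is replaced by the law of the draws, then (i) and (ii) hold with $\bar\varphi=0$.
\end{lemma}

\begin{proof}
Consider the level-$\ell$ chain. Put $e^i=\rho^i-\rho^\ast$ and $\varepsilon^i=P_ir(\rho^\ast,\cdot)-1$. The latter is the vector $\varepsilon(\rho^\ast)$ of Lemma~\ref{lem:step} for the block $P_i$, and it has mean zero. Since $P_i$ is independent of $\rho^{i-1}$, that lemma applies conditionally. It gives $\|e^i\|_4\le\tau\|e^{i-1}\|_4+C2^{-\ell/2}$, so $\|e^i\|_4\le C(\tau^{i+\ell^2}+2^{-\ell/2})$. Its second bound then gives
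\[
\|e^i-Me^{i-1}+\varepsilon^i\|_2\le C(\tau^{i+\ell^2}+2^{-\ell}).
\]
Unrolling this recursion, we find that for $i\ge1$,
\[
\Bigl\|e^i+\sum_{h=1-\ell^2}^iM^{i-h}\varepsilon^h\Bigr\|_2\le C(i+\ell^2+1)\tau^{i+\ell^2}+C2^{-\ell}\le C2^{-\ell}.
\]
Averaging over $i=1,\dots,m^3$ yields
\begin{equation}\label{eq:Y}
\Bigl\|Y_\ell-\rho^\ast+\sum_{h=1-\ell^2}^{m^3}D_h\varepsilon^h\Bigr\|_2\le C2^{-\ell},\qquad D_h=\frac1{m^3}\sum_{i=\max(h,1)}^{m^3}M^{i-h}.
\end{equation}
The operators $D_h$ do not depend on $\ell$. Summing geometric series gives
\begin{equation}\label{eq:D}
\|D_h\|\le\frac{C\tau^{-h}}{m^3}\quad(h\le0),\qquad\Bigl\|D_h-\frac{(I-M)^{-1}}{m^3}\Bigr\|\le\frac{C\tau^{m^3-h}}{m^3}\quad(h\ge1).
\end{equation}

Apply \eqref{eq:Y} to the three chains in $\Delta_\ell$. The vector $\varepsilon^h$ of a block is the mean of those of its two halves, so the linear terms with $h>-(\ell-1)^2$ cancel. By \eqref{eq:D}, the other linear terms have total norm at most $C\tau^{(\ell-1)^2}$. Hence $\|\Delta_\ell\|_2\le C2^{-\ell}$, and the second term of \eqref{eq:rhohat} has second moment
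\begin{equation}\label{eq:tail}
\sum_{\ell>m}\|\Delta_\ell\|_2^2/p_\ell\le C2^{-m}\sum_{\ell>m}2^{-\ell/2}\le C2^{-3m/2}.
\end{equation}
Also $E\Delta_\ell=EY_\ell-EY_{\ell-1}$, and $EY_\ell\to\rho^\ast$ by \eqref{eq:Y}. The expectations telescope, which proves (i).

For (ii), note that $\bar\varphi=-m^{-3}\sum_{h=1}^{m^3}(I-M)^{-1}\varepsilon^h$ in the level-$m$ chain. Lemma~\ref{lem:step}, applied to all $n_m$ main draws together, bounds its norm. By \eqref{eq:Y}--\eqref{eq:tail},
\[
\|\hat\rho^{\,m}-\rho^\ast-\bar\varphi\|_2\le C(m^{-3}2^{-m/2}+2^{-m}+2^{-3m/4})\le Cm^{-3}2^{-m/2}=C(m^3n_m)^{-1/2}.
\]

For (iii), the expected number of other draws is
\[
2^mm^2+\sum_{\ell>m}p_\ell2^\ell(\ell^2+m^3)\le2^mm^2+C2^{m/2}m^3\le Cn_m/m .
\]
Each draw enters at most two logit evaluations. The number of steps is bounded in the same way.

For (iv), every $Y_\ell$ is pathwise continuous in $w$. By Lemma~\ref{lem:reg}(i) it is bounded by $2m^{-3}\sum_{i\ge1}\log P_iH$, which is square integrable and free of $w$. So each $Y_\ell$ and each $\Delta_\ell$ is continuous in $L^2$. The series \eqref{eq:tail} converges uniformly in $w$, which proves (iv).

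If every $P_i$ is the law itself, the same proof applies with $\varepsilon^h=0$.
\end{proof}

The last lemma is a version of the argument of \citet{pj} in which the moment may change with $T$. Unless indicated otherwise, sums over $s$ run from $2s_0+1$ to $s_1$.

\begin{lemma}[Averaging]\label{lem:avg}
Let Assumptions~\ref{as:sample}--\ref{as:pilot} hold. Suppose that, for each $T$, the pairs $(\hat g_s(\cdot),\zeta_s^\circ)$ are i.i.d.\ and independent of the pilot, with $E\hat g_s(\theta)=\bar g(\theta)$ and $E\zeta_s^\circ=0$. Put $\zeta_s(\theta)=\hat g_s(\theta)-\bar g(\theta)$. Suppose that $1/2\le\kappa=O(s_1)$, that $\kappa E\|\zeta_s^\circ\|^2=O(1)$, and that
\begin{equation}\label{eq:mod}
\lim_{\varrho\to0}\ \limsup_{T\to\infty}\ \omega_T(\varrho)=0,\qquad\omega_T(\varrho):=\sup_{\|\theta-\theta^\ast\|\le\varrho}\kappa E\|\zeta_s(\theta)-\zeta_s^\circ\|^2 .
\end{equation}
Then
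\[
\bar\theta_T-\theta^\ast=-\frac A{\bar s}\sum_s\zeta_s^\circ+o_p\bigl((\kappa s_1)^{-1/2}\bigr),\qquad\kappa\bar s\,\hat\Omega=\frac\kappa{\bar s}\sum_s\zeta_s^\circ\zeta_s^{\circ\top}+o_p(1).
\]
\end{lemma}

\begin{proof}
\emph{Localization.} Put $e_s=\theta_s-\theta^\ast$ and $E_0=\{\|\hat A-A\|\le\varrho_0,\ \|e_{s_0}\|\le\varrho_0\}$. Then $\mathbb P(E_0)\to1$. By $AG=I$, Lemma~\ref{lem:reg}(iv) and \eqref{eq:mod}, we can choose $\varrho_0$ so that the following hold on $E_0$ for large $T$. The ball $\|\theta-\theta^\ast\|\le\varrho_0$ lies in the interior of $\Theta$, and on this ball
\[
(\theta-\theta^\ast)^\top\hat A\bar g(\theta)\ge\tfrac12\|\theta-\theta^\ast\|^2,\qquad E\|\zeta_s(\theta)\|^2\le C/\kappa .
\]
Let $s^\dagger$ be the first exit time from the ball, and let $\mathcal F_s$ be generated by the pilot and the batches up to $s$. The projection is nonexpansive and $s_0\to\infty$. Hence, on $E_0\cap\{s^\dagger\ge s\}$ and for large $T$,
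\begin{equation}\label{eq:drift}
E[\|e_s\|^2\mid\mathcal F_{s-1}]\le(1-\gamma_s/2)\|e_{s-1}\|^2+C_1\gamma_s^2/\kappa .
\end{equation}
So $\|e_{s\wedge s^\dagger}\|^2+2C_1\sum_{i>s}\gamma_i^2$ is a nonnegative supermartingale on $E_0$. Its initial value tends to zero in probability. The maximal inequality gives $\max_s\|e_s\|\pto0$. In particular, with probability tending to one, $s^\dagger>s_1$ and the projection never acts.

\emph{Rate.} Put $v_s=E[\|e_s\|^2\mathbf 1\{E_0,s^\dagger>s\}]$. Since $\gamma_{s-1}-\gamma_s=o(\gamma_s^2)$, induction in \eqref{eq:drift} gives $v_s\le4C_1\gamma_s/\kappa+\varrho_0^2\prod_{i=s_0+1}^s(1-\gamma_i/2)$. For $s\ge2s_0$ we have $\sum_{i=s_0+1}^s\gamma_i\ge s\gamma_s/2$, so
\begin{equation}\label{eq:v}
v_s\le Cs^{-a}/\kappa+C\exp(-cs^{1-a}).
\end{equation}

\emph{Expansion.} When the projection does not act, \eqref{eq:rec} and Lemma~\ref{lem:reg}(iv) give
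\[
\hat AG\sum_se_{s-1}=-\hat A\sum_s\zeta_s(\theta_{s-1})+\sum_s\frac{e_{s-1}-e_s}{\gamma_s}+O\Bigl(\sum_s\|e_{s-1}\|^2\Bigr).
\]
By \eqref{eq:v} and $s_0\to\infty$, the last sum is $O_p(s_1^{1-a}/\kappa)+o_p(1)$. The middle sum equals
\[
\frac{e_{2s_0}}{\gamma_{2s_0+1}}-\frac{e_{s_1}}{\gamma_{s_1}}+\sum_{s=2s_0+1}^{s_1-1}e_s\Bigl(\frac1{\gamma_{s+1}}-\frac1{\gamma_s}\Bigr)=O_p\bigl(s_1^{a/2}\kappa^{-1/2}\bigr)+o_p(1),
\]
again by \eqref{eq:v}. Both are $o_p(\sqrt{s_1/\kappa})$, because $1/2<a<1$ and $1/2\le\kappa=O(s_1)$.

For fixed $\varrho$, the terms $\mathbf 1\{\|e_{s-1}\|\le\varrho\}\{\zeta_s(\theta_{s-1})-\zeta_s^\circ\}$ are martingale differences. Their second moments sum to at most $s_1\omega_T(\varrho)/\kappa$, and all the indicators equal one with probability tending to one. By \eqref{eq:mod},
\[
\sum_s\{\zeta_s(\theta_{s-1})-\zeta_s^\circ\}=o_p(\sqrt{s_1/\kappa}),\qquad\sum_s\|\zeta_s(\theta_{s-1})-\zeta_s^\circ\|^2=o_p(s_1/\kappa).
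\]
Since $\sum_s\zeta_s^\circ=O_p(\sqrt{s_1/\kappa})$ and $\hat A\pto A$, the first claim follows. Moreover, $\sum_s\|\bar g(\theta_{s-1})\|^2\le C\sum_s\|e_{s-1}\|^2=o_p(s_1/\kappa)$. Hence $\sum_s\|\hat g_s(\theta_{s-1})-\zeta_s^\circ\|^2=o_p(s_1/\kappa)$, and the Cauchy--Schwarz inequality gives the second claim.
\end{proof}

\section{Proofs of the Theorems}\label{app:proofs}

Write $g_t(\theta)=g(O_t;\theta,P^\ast)$. The number of draws that a batch consumes depends only on its levels. The batches are therefore i.i.d.\ even though they read from one stream of draws.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:unbiased}(i), the mean of $\hat g_s(\theta)$ given the markets is $B^{-1}\sum_{t\in\mathcal B_s}g_t(\theta)$. By Lemma~\ref{lem:unbiased}(ii) and Minkowski's inequality, the deviation from this mean has second moment at most $CE\bar z^2/n_m$. The law of total variance gives $\|\Omega_{m,B}-\Omega\|\le CB/n_m$.

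Apply Lemma~\ref{lem:avg} with $\kappa=B$ and $\zeta_s^\circ=\hat g_s(\theta^\ast)$. Condition \eqref{eq:mod} follows from Lemma~\ref{lem:unbiased}(iv) and dominated convergence over markets, with envelope $C\bar z^2$. The law of $\zeta_s^\circ$ does not depend on $T$, and $B\bar s/T\to1$. The classical central limit theorem and law of large numbers give the two limits. The costs are those of Lemma~\ref{lem:unbiased}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
\emph{Step 1: one batch.} In this proof put $n=n_m$ and $\kappa=(1/B+1/n)^{-1}$. Then $1/2\le\kappa=O(s_1)$ and $\kappa s_1/K\to1$. Let $\mathcal I_s$ index the main draws of batch $s$, and define
\begin{equation}\label{eq:zeta}
\zeta_s^\circ=\frac1B\sum_{t\in\mathcal B_s}g_t^\circ+\frac1n\sum_{i\in\mathcal I_s}\psi(\nu_i).
\end{equation}
Then $\kappa\,\mathrm{Var}\,\zeta_s^\circ=\kappa(\Omega/B+\Omega_\nu/n)\to\Omega_\alpha$. Put $\psi_\theta(\nu)=E_O[Z^\top\varphi_O(\nu;\theta)]$. By Lemma~\ref{lem:unbiased}(ii),
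\begin{equation}\label{eq:hoeff}
\hat g_s(\theta)=\frac1B\sum_tg_t(\theta)+\frac1n\sum_i\psi_\theta(\nu_i)+\frac1{Bn}\sum_{t,i}\bigl\{Z_t^\top\varphi_{O_t}(\nu_i;\theta)-\psi_\theta(\nu_i)\bigr\}+\mathrm{rem},
\end{equation}
where $E\|\mathrm{rem}\|^2\le C/(m^3n)$. Each term of the double sum has mean zero given its market, and also given its draw. These terms are thus uncorrelated, and their average has second moment at most $C/(Bn)$.

Lemmas~\ref{lem:reg}(iv) and~\ref{lem:stab} bound $\|g_t(\theta)-g_t^\circ\|_2$ and $\|\psi_\theta-\psi\|_2$ by $C\|\theta-\theta^\ast\|$. Both $\psi_\theta$ and $\psi$ have mean zero. Therefore
\[
\kappa E\|\zeta_s(\theta)-\zeta_s^\circ\|^2\le C\bigl(\|\theta-\theta^\ast\|^2+n^{-1}+m^{-3}\bigr),
\]
and Lemma~\ref{lem:avg} applies.

\emph{Step 2: from batches to the sample.} The average $\bar s^{-1}\sum_s\zeta_s^\circ$ is the sum of two means. One is the mean of $g_t^\circ$ over all but $o(T)$ of the markets. The other is the mean of $\psi(\nu_i)$ over $\mathcal I=\bigcup_{s>2s_0}\mathcal I_s$, a set of size $N(1+o(1))$ that depends only on the levels.

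The pilot and the main draws of the first $s_0$ batches account for $o(N)$ draws. By Lemma~\ref{lem:unbiased}(iii), the draws that are not main draws number $O_p(N/m)$. Thus $N(1+o_p(1))$ draws are used, and $\mathcal I$ differs from $\{1,\dots,N\}$ in $o_p(N)$ indices. For centered i.i.d.\ variables, the difference between the means over two fixed sets $\mathcal I,\mathcal I'$ has second moment proportional to $|\mathcal I\triangle\mathcal I'|/(|\mathcal I||\mathcal I'|)$. Applying this to the markets, and to the draws conditionally on the levels, gives the expansion in \eqref{eq:target}.

Squared normalized sums of centered i.i.d.\ variables with finite variance are uniformly integrable. Hence so is $\kappa\|\zeta_s^\circ\|^2$. The weak law of large numbers for triangular arrays gives $\kappa\bar s^{-1}\sum_s\zeta_s^\circ\zeta_s^{\circ\top}\pto\Omega_\alpha$, and therefore $K\hat\Omega\pto\Omega_\alpha$.
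\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Now $n=n_{m^2}=2^{m^2}m^6$. Put $\kappa=(1/B+1/n)^{-1}$. Since $nT/N'\ge n/m\to\infty$, we have $B\sim nT/N'$ and $\kappa\ge n/(2m)$. Also $s_1\sim N'/n\ge n/2$ for large $T$, so $\kappa=O(s_1)$. If $R<\infty$ then $N'\sim N$, and if $R=\infty$ then $N'/T\to\infty$. In either case $\kappa s_1/K\to1$ and $\kappa/B\to\alpha$. We first analyze the algorithm without the stopping rule.

\emph{Step 1: cost.} By Lemma~\ref{lem:unbiased}(iii), the table takes $O(m^6)$ steps in expectation. Each step requires $O(n_m^D)$ logit evaluations, and
\[
n_m^Dm^6/\kappa\le2m\,n_m^D\,2^{-m^2}\to0 .
\]
The audits require $O(un_m)=O(\kappa/m)$ draws and evaluations in expectation. A batch thus needs $o(\kappa)$ logit evaluations, and the pass needs $o(K)=o(\min(T,N))$. All other work is $O(1)$ per market, per draw or per evaluation.

The main draws of the tables number at most $nT/B\le N'/(1+m^{-1/2})$. This leaves at least $N'/(2\sqrt m)$ of the budget. All other draws after the pilot have expected number $O(N'/m)$. By Markov's inequality the budget is exhausted with probability $O(m^{-1/2})$, so the stopping rule does not affect the limits.

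\emph{Step 2: the table.} Fix $\theta$. Let $\rho_t^\ast$ be the fixed point of market $t$ under $P^\ast$. Let $\tilde\rho_t^\ast$ and $\tilde\varphi_t$ be the fixed point and the function of Lemma~\ref{lem:reg}(iii) for the cell $c(O_t)$ under $\tilde P$. Put
\[
d_t=Z_t^\top(\rho_t^\ast-\tilde\rho_t^\ast),\qquad\tilde\psi_\theta(\nu)=E_{O_t}[Z_t^\top\tilde\varphi_t(q(\nu))].
\]
Rounding moves the shares and the $w_j$ by at most $C\eta$, and $\|\nu-q(\nu)\|\le\eta(\sqrt{d_v}+\|\nu\|^2)$. Lemma~\ref{lem:stab} therefore gives
\[
\|d_t\|\le C\eta\bar z_t,\qquad\|\tilde\psi_\theta-\psi\|_2\le C(\eta+\|\theta-\theta^\ast\|).
\]
Let $\hat g_s^{(1)}$ be the first term of \eqref{eq:tab}. By Lemma~\ref{lem:unbiased}(i), its mean is $\bar g(\theta)-Ed_t$. By Lemma~\ref{lem:unbiased}(ii) at order $m^2$, it has the decomposition \eqref{eq:hoeff} with $g_t(\theta)-d_t$, $\tilde\varphi_t\circ q$ and $\tilde\psi_\theta$ in place of $g_t(\theta)$, $\varphi_{O_t}$ and $\psi_\theta$. The remainder now satisfies $E\|\mathrm{rem}\|^2\le C/(m^6n)$. Define $\zeta_s^\circ$ by \eqref{eq:zeta}, using the main draws of the table before rounding. As in Step~1 of the previous proof,
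\begin{equation}\label{eq:g1}
\kappa E\|\hat g_s^{(1)}-E\hat g_s^{(1)}-\zeta_s^\circ\|^2\le C\bigl(\|\theta-\theta^\ast\|^2+\eta^2+n^{-1}+m^{-6}\bigr).
\end{equation}

\emph{Step 3: the audits.} The second term $\hat g_s^{(2)}$ of \eqref{eq:tab} is an average of $u$ i.i.d.\ vectors with mean $Ed_t$. Hence $E\hat g_s(\theta)=\bar g(\theta)$ exactly. Apply Lemma~\ref{lem:unbiased}(ii) to both inversions in an audit. By Lemma~\ref{lem:stab}, their fixed points and their linear terms differ by at most $C\eta$ in $L^2$, given the market. Since $\eta=1/n_m$,
\[
E\|Z_t^\top(\hat\rho^{\,m}_t-\tilde\rho^{\,m}_t)\|^2\le C\Bigl(\eta^2+\frac1{m^3n_m}\Bigr)\le\frac C{m^3n_m}.
\]
As $\kappa/u\le m\,n_m$, it follows that
\begin{equation}\label{eq:g2}
\kappa E\|\hat g_s^{(2)}-E\hat g_s^{(2)}\|^2\le C/m^2 .
\end{equation}

\emph{Step 4: conclusion.} Bounds \eqref{eq:g1} and \eqref{eq:g2} give \eqref{eq:mod}, so Lemma~\ref{lem:avg} applies. With the draw counts of Step~1, Step~2 of the previous proof yields \eqref{eq:target} with the mean of $\psi$ taken over $N'$ draws. If $R<\infty$, then $N'\sim N$ and we may replace $N'$ by $N$. If $R=\infty$, the means over $N'$ and over $N$ draws are both $o_p(T^{-1/2})$, so we may again do so.

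(ii) Take $\kappa=B=n$ and $\zeta_s^\circ=B^{-1}\sum_{t\in\mathcal B_s}g_t^\circ$. The condition $n^2\le T$ gives $\kappa=O(s_1)$. By the last sentence of Lemma~\ref{lem:unbiased}, the table is unbiased for the fixed point of each cell under $\tilde P$, with mean square error at most $C/(m^6n)$. So \eqref{eq:g1} holds, with all terms in $\psi$ absent. The audits are unchanged, and \eqref{eq:g2} holds. Lemma~\ref{lem:avg} and Step~2 of the previous proof give the limits. The costs are as in Step~1. Only the audits use draws, and their expected number is $O(T/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: the submodel.} Let $Q^\ast$ be the true law of a market, and write $g^\circ=g(O;\theta^\ast,P^\ast)$. Put $\chi(x)=1+\tanh x$. For $h\in\mathbb R^{d_z}$ define probability laws by
\[
dQ^h\propto\chi(\alpha h^\top g^\circ)\,dQ^\ast,\qquad dP^h\propto\chi\bigl((1-\alpha)h^\top\psi\bigr)\,dP^\ast .
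\]
For small $h$ both densities are at most $4$, so $P^h$ is admissible.

The normalizing constant of $P^h$ does not affect $F$ in $\mathcal V$. Since $|\chi'|\le1$ and $\|\psi\|\le CH$, formula \eqref{eq:env} shows that $F(\rho;P^h)$ is continuously differentiable in $(\rho,w,h)$, with bounded derivatives. At $h=0$, $\theta=\theta^\ast$ and the fixed point, its derivative in $h$ is $-(1-\alpha)P^\ast[r\psi^\top]$. By the implicit function theorem, $\rho^\ast$ has bounded continuous derivatives in $(w,h)$, and its derivative in $h$ at that point is $(1-\alpha)P^\ast[\varphi\psi^\top]$. Define
\[
\Psi(\theta,h)=E_{Q^\ast}\bigl[\chi(\alpha h^\top g^\circ)\,g(O;\theta,P^h)\bigr].
\]
The derivatives of the integrand are dominated by $C(1+\|g^\circ\|+\bar z)^2$. So $\Psi$ is continuously differentiable near $(\theta^\ast,0)$, and at that point
\[
\Psi=0,\qquad\partial_\theta\Psi=G,\qquad\partial_h\Psi=\alpha\Omega+(1-\alpha)\Omega_\nu=\Omega_\alpha .
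\]
A second use of the implicit function theorem gives $h(\theta)$ with $\Psi(\theta,h(\theta))=0$, $h(\theta^\ast)=0$ and $\nabla h(\theta^\ast)=-\Omega_\alpha^{-1}G$. Set $Q_\theta=Q^{h(\theta)}$ and $P_\theta=P^{h(\theta)}$.

\emph{Step 2: local asymptotic normality.} Because $\chi'=\chi(2-\chi)$, the square roots of the two densities have $h$-derivatives dominated by $C(1+\|g^\circ\|)$ and $C(1+\|\psi\|)$. The families are therefore differentiable in quadratic mean at $\theta^\ast$. Their scores are $-\alpha G^\top\Omega_\alpha^{-1}g^\circ$ and $-(1-\alpha)G^\top\Omega_\alpha^{-1}\psi$. If $\alpha=0$ the first family is constant, and if $\alpha=1$ the second is. Apply the likelihood expansion of \citet[Theorem~7.2]{vdv} to each nonconstant family, using $K/T\to\alpha$ and $K/N\to1-\alpha$. The log likelihood ratio of $\theta^\ast+v/\sqrt K$ against $\theta^\ast$ is then $v^\top\Xi_T-\frac12v^\top V_\alpha^{-1}v+o_p(1)$, where
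\[
\Xi_T=-G^\top\Omega_\alpha^{-1}\sqrt K\Bigl\{\frac1T\sum_{t=1}^Tg_t^\circ+\frac1N\sum_{i=1}^N\psi(\nu_i)\Bigr\}\dto N(0,V_\alpha^{-1}).
\]
The term of $\Xi_T$ that belongs to a constant family is $o_p(1)$. Independent randomization does not change the likelihood ratio.

The local asymptotic minimax theorem \citep[Theorem~3.11.5]{vw} states that, in a locally asymptotically normal sequence of experiments with information $V_\alpha^{-1}$, the local minimax risk for such losses is at least that of $N(0,V_\alpha)$. This is the asserted inequality.

\emph{Step 3: attainment.} With $W=\Omega_\alpha^{-1}$, expansion \eqref{eq:target} reads $\sqrt K(\bar\theta_T-\theta^\ast)=V_\alpha\Xi_T+o_p(1)$. By Le Cam's third lemma, $\sqrt K(\bar\theta_T-\theta^\ast)-v\dto N(0,V_\alpha)$ under $\theta^\ast+v/\sqrt K$, for every $v$. Equality follows because $\mathcal L$ is bounded and continuous.
\end{proof}

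\begin{proof}[Proof of Corollary~\ref{cor:price}]
Here $\alpha=R/(1+R)$, so the bound on the $\sqrt T$ scale is $V_\alpha/\alpha=\{G^\top(\Omega+\Omega_\nu/R)^{-1}G\}^{-1}$. With $W=\Omega_\alpha^{-1}$ this equals $A\Omega A^\top+\Lambda_\nu/R$. Since $AG=I$, the Gauss--Markov inequality gives $A\Omega A^\top\succeq(G^\top\Omega^{-1}G)^{-1}$.

It remains to bound $\Lambda_\nu$. We have $\nabla_\nu r_j=r_j(w_j-\sum_k\sigma_kw_k)$. Gaussian integration by parts gives $P^\ast[r_j\nu]=w_j-\sum_kM_{jk}w_k$ at the fixed point. By Lemma~\ref{lem:reg}(iii), $P^\ast[\varphi_j\nu]=-w_j$. Hence $P^\ast[\psi\nu^\top]=-E[Z^\top X]\Sigma_\ast$. The matrix $-E[Z^\top X]$ is the block of $G$ that corresponds to $\theta_1$, so $AG=I$ gives
\[
\mathrm{Cov}(A\psi,\nu)=\begin{pmatrix}\Sigma_\ast\\0\end{pmatrix}.
\]
Since $\mathrm{Var}(\nu)=I$, we have $\Lambda_\nu\succeq\mathrm{Cov}(A\psi,\nu)\,\mathrm{Cov}(A\psi,\nu)^\top$, which is the stated bound.
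\end{proof}

\end{document}
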